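\documentclass[final,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption~A-\kern-0pt}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\wX}{\widehat{\mathbf{X}}}
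\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\Hc}{^{\mathsf{H}}}
\newcommand{\ee}{\mathrm{e}}

\title{Linear Matrix Equations With Three or More Terms: No Doubling Algorithm Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear matrix equation with two terms can be solved directly by Schur decompositions, or by a doubling iteration that squares the error bound with four matrix products. Equations with three or more terms are common in stochastic control and model reduction, but no counterpart of either method is known for them. In this paper, we prove that no counterpart exists in several broad classes of algorithms that operate on whole matrices. Our main class allows products, inverses, arbitrary matrix functions, exact solutions of two-term equations, and scalars that depend on the data in any way.

For the equation $\bX-\sum_{i=1}^m\bA_i\bX\bB_i=\bC$ with $m\geq2$ and contraction factor $\rho$, we show that relative accuracy $\varepsilon$ costs $\Theta(m\ln\varepsilon/\ln\rho)$ such operations in the worst case. The truncated Neumann series is therefore optimal up to an absolute constant. For fixed $m$ and $\rho$, the lower bound holds already for matrices of size polynomial in $\ln(1/\varepsilon)$, and an exact solution of size $n$ needs $n^{\Omega(1)}$ operations. Further bounds allow transposition or unlimited one-sided preprocessing, and they cover generalized Lyapunov and stochastic Riccati equations.
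\end{abstract}

\section{Introduction}

The Sylvester, Lyapunov, and Stein equations are basic tools in control theory and scientific computing \cite{Simoncini}. Each is a linear system in $n^2$ unknowns, yet it can be solved for the price of a few operations on $n\times n$ matrices. The Bartels--Stewart algorithm does so directly, using two Schur decompositions \cite{Bartels}. The squared Smith iteration sums $2^t$ terms of the Neumann series with $4t$ matrix products \cite{Smith}. The latter is the prototype of the \emph{doubling algorithms}, which are now standard for Riccati equations as well \cite{Anderson,Poloni}.

These equations contain the unknown in only two terms. Multiplicative noise, bilinear dynamics, and random coefficients in differential equations add further terms, and the difficulty of this case was noted as early as 1970 \cite{Lancaster}. Current solvers combine fixed-point iterations, Krylov methods, or extrapolation with two-term solvers \cite{Damm,BennerBreiten,Fan,RRE,Palitta}. Guo and Liang \cite{GuoLiang} obtained a quadratically convergent doubling iteration for stochastic Riccati equations, but it uses semi-tensor products, so its matrices grow at every step. Two questions thus remain. Is there a doubling algorithm that works with matrices of the original size? Is there a direct method of the Bartels--Stewart kind? The second question is part of the open problem of solving multiterm equations in $\mathcal{O}(n^3)$ arithmetic operations; see \cite[Sec.~1]{Voet}.

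Known lower bounds do not answer these questions. The matrix-vector bounds of \cite{Derezinski} treat the linear operator as a black box, whereas doubling works by manipulating its coefficients. Kressner and Uschmajew \cite{KU} bound the rank growth in fixed-point iterations, which gives upper bounds on the numerical rank of the solution. The closest results come from noncommutative circuit complexity. Raz \cite{Raz} proved polynomial lower bounds for general circuits. Shastri and Willumsgaard \cite{Shastri} proved that the palindrome polynomial with $m$ letters and degree of order $N$ needs $\Omega(mN)$ gates. That polynomial is essentially the $N$th term of our Neumann series. Their theorem concerns its exact computation by sums and products with fixed constants. A solver, however, needs only an approximation on matrices of a given size, and it may use inverses, Schur forms, and scalars computed from the data.

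In this paper, we answer both questions in the negative for algorithms with these capabilities. The main analytic tool is a rank bound for the noncommutative power series that can be generated by $k$ bivariate matrix functions. It yields a lower bound that matches the truncated Neumann series in the number of terms, the contraction factor, and the accuracy simultaneously. We then construct a single small instance that is hard for all choices of the scalars and functions at once. Companion results treat algorithms that use transposition or arbitrary one-sided preprocessing. We do not rule out a general $\mathcal{O}(n^3)$ algorithm that works on individual entries.

The proofs use several classical ideas. Measuring a noncommutative polynomial by the rank of a coefficient matrix is due to Nisan \cite{Nisan}. Our small instance is a hitting set in the sense of Heintz and Schnorr \cite{Heintz}, obtained by the double sampling argument of \cite{VC,Haussler}. The treatment of transposition tracks a displacement rank \cite{Kailath}, and that of preprocessing is a rank argument from communication complexity \cite{Mehlhorn}.

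\subsection{Notation}

Matrices and column vectors are set in bold. We write $\bY\T$ for the transpose, $\bY\Hc$ for the conjugate transpose, and $\|\bY\|$ for the Frobenius norm. Standard basis vectors are denoted by $\be_j$, and block diagonal matrices by $\diag(\cdot,\cdot)$. A \emph{word} is a finite sequence of letters, $|u|$ is the length of the word $u$, and $\emptyset$ is the empty word. For a formal power series $g$ in noncommuting letters, $[u]g$ is the coefficient of $u$.

\section{Problem Model}

This section defines the equations and the operations that an algorithm may perform.

\subsection{Equation Model}

We consider the equation with $m+1$ terms
\begin{equation}\label{eq:main}
\bX-\Phi(\bX)=\bC,\qquad \Phi(\bX)=\sum_{i=1}^m\bA_i\bX\bB_i,
\end{equation}
where all matrices belong to $\C^{n\times n}$. The data $(\bA_i,\bB_i,\bC)$ form an \emph{instance} of size $n$. The case $m=1$ is the Stein equation, and the case $\bB_i=\bA_i\T$ is the generalized Lyapunov equation in discrete time.

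\begin{assumption}\label{ass:rho}
There is a $\rho\in(0,1)$ such that $\|\Phi(\bY)\|\leq\rho\|\bY\|$ for all $\bY$.
\end{assumption}

The solution is then unique and equals $\sum_{j\geq0}\Phi^j(\bC)$. The \emph{relative error} of an approximation $\wX$ is $\|\wX-\bX\|/\|\bX\|$.

\subsection{Model of Computation}

\begin{assumption}\label{ass:free}
An algorithm maintains a linear space of $n\times n$ work matrices, initially spanned by $\bI$, the $\bA_i$, the $\bB_i$, and $\bC$. Each step adds one generator, and the output is a work matrix. Linear combinations are free. Unless stated otherwise, the scalars and the choice of steps may depend on the instance in an arbitrary way.
\end{assumption}

Inner products, eigenvalues, optimal shifts, and extrapolation weights are thus available at no cost. We consider two kinds of steps.

Let $f$ be holomorphic near the product of the spectra of $\bY$ and $\bZ$. The associated \emph{bivariate matrix function} \cite{Kressner} is
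\begin{multline}\label{eq:biv}
f\{\bY,\bZ\}(\bW)=\frac{1}{(2\pi\mathrm{i})^2}\oint\!\!\oint f(\eta,\zeta)\\
\times(\eta\bI-\bY)^{-1}\bW(\zeta\bI-\bZ)^{-1}\,d\eta\,d\zeta,
\end{multline}
where the contours enclose the two spectra. One step of a \emph{spectral algorithm} evaluates \eqref{eq:biv} for any such $f$ and any work matrices $\bY,\bZ,\bW$. For example, $f=\eta$ gives the product $\bY\bW$, while $f=h(\eta)$ with $\bW=\bI$ gives any primary matrix function $h(\bY)$, including the inverse. The choices $f=1/(\eta+\zeta)$ and $f=1/(1-\eta\zeta)$ solve a Sylvester and a Stein equation exactly. The class therefore contains splitting methods and GMRES with Sylvester or ADI preconditioners formed from the coefficients, when they are run without truncation.

One step of a \emph{rational algorithm} computes the product of two work matrices or the inverse of one. In this class, conjugate transposition is free as well.

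\begin{remark}
The two classes cannot simply be merged. If $\bY$ is Hermitian with simple eigenvalues and $\bW$ has no zero entry in its eigenbasis, then every matrix equals $f\{\bY,\bY\}(\bW)$ for some interpolating $f$. Section~\ref{sec:lyap} combines transposition with spectral steps whose functions and scalars are fixed in advance.
\end{remark}

\section{Review on Series-Based Solvers}

Let $\bX_j=\sum_{\ell<j}\Phi^\ell(\bC)$ be the truncated Neumann series. Since $\bX-\bX_j=\Phi^j(\bX)$, its relative error is at most $\varepsilon$ once $j$ reaches
\begin{equation}\label{eq:J}
J=\frac{\ln(1/\varepsilon)}{\ln(1/\rho)}.
\end{equation}
The following two upper bounds serve as our benchmarks.

\begin{lemma}[Adapted from \cite{Smith,Poloni}]\label{lem:upper}
Let $J\geq1$. Under Assumption A-\ref{ass:rho}, relative error $\varepsilon$ is achieved with at most $2mJ$ matrix products. If $m=1$, then $4\lceil\log_2J\rceil$ products suffice.
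\end{lemma}
\begin{IEEEproof}
Start from $\bX_1=\bC$. The update $\bX_{j+1}=\bC+\Phi(\bX_j)$ costs $2m$ products. If $m=1$, then $\bX_{2j}=\bX_j+\bA_1^j\bX_j\bB_1^j$, and two more products square $\bA_1^j$ and $\bB_1^j$.
\end{IEEEproof}

For $m\geq2$, the same doubling identity involves the $m^j$ terms of $\Phi^j$. We show next that no rearrangement restores a logarithmic cost.

\section{Complexity Analysis}

\subsection{Series Generated by Spectral Algorithms}

We work with formal power series over $\C$ in the noncommuting letters $a_1,\ldots,a_m$, $b_1,\ldots,b_m$, and $c$. Let $\mathcal{S}_0$ be the span of $1$ and these letters. For $t=1,\ldots,k$, let $\mathcal{S}_t=\mathcal{S}_{t-1}+\C g_t$, where
\begin{equation}\label{eq:step}
g_t=\sum_{r,s\geq0}f_{t,r,s}\,y_t^r\,w_t\,z_t^s .
\end{equation}
Here the $f_{t,r,s}$ are arbitrary complex numbers, $y_t,w_t,z_t\in\mathcal{S}_{t-1}$, and $y_t,z_t$ have no constant term. An element of such a space $\mathcal{S}_k$ is called a \emph{$k$-step series}.

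An instance is \emph{nilpotent} if all its matrices are strictly upper triangular in a common basis. Every formal series $g$ can be evaluated at such an instance, and we denote the value by $g(\bA,\bB,\bC)$.

\begin{lemma}\label{lem:symbol}
On a nilpotent instance, the output of a spectral algorithm with at most $k$ steps equals $g(\bA,\bB,\bC)$ for some $k$-step series $g$.
\end{lemma}
\begin{IEEEproof}
We use induction on the steps. If $\bY$ and $\bZ$ are values of series with constant terms $\eta_0$ and $\zeta_0$, then $\bY-\eta_0\bI$ and $\bZ-\zeta_0\bI$ are nilpotent. Expanding the resolvents turns \eqref{eq:biv} into
\[
\sum_{r,s\geq0}f_{r,s}(\bY-\eta_0\bI)^r\bW(\bZ-\zeta_0\bI)^s,
\]
where the $f_{r,s}$ are the Taylor coefficients of $f$ at $(\eta_0,\zeta_0)$. This has the form \eqref{eq:step}. Unused steps are filled with $f=0$.
\end{IEEEproof}

For a series $g$, define the $m^N\times m^N$ matrix $\bM_N(g)$ by
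\begin{equation}\label{eq:M}
[\bM_N(g)]_{u,v}=[a_{u_1}\cdots a_{u_N}\,c\,b_{v_N}\cdots b_{v_1}]g,
\end{equation}
where $u,v\in\{1,\ldots,m\}^N$. For the Neumann series of \eqref{eq:main}, this matrix is the identity. The following lemma shows that a short computation produces a matrix of much smaller rank.

\begin{lemma}\label{lem:rank}
Let $m\geq2$, $N\geq1$, and $k\leq mN/20$. Every $k$-step series $g$ satisfies
\[
\rank\bM_N(g)\leq(0.931\,m)^N .
\]
In particular, the rank is less than $m^N$, and it is at most $m^N/2$ if $N\geq10$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rank}.
\end{IEEEproof}

The reason is that the factors to the left of $c$ appear in the order in which the steps were performed. There are too few such ordered products to span all words of length $N$, whatever functions are used.

\subsection{Optimal Number of Steps}

We can now state our main result.

\begin{theorem}\label{th:spectral}
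Let $m\geq2$, $\rho\in(0,1)$, and $N\geq10$. There is a real instance satisfying Assumption A-\ref{ass:rho}, with $\bC$ of rank one, on which every spectral algorithm with at most $mN/20$ steps has relative error greater than $\rho^N/2$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fock}.
\end{IEEEproof}

The next theorem allows transposition and applies to equations of Lyapunov form.

\begin{theorem}\label{th:rational}
Let $m\geq1$, $\rho\in(0,1)$, and $N\geq1$. There is a real instance satisfying Assumption A-\ref{ass:rho}, with $\bB_i=\bA_i\T$ and $\bC$ positive semidefinite of rank one, on which every rational algorithm with $k$ steps has relative error greater than $\rho^N/4$, provided that
\[
2\cdot3^k\leq\begin{cases}N,&m=1,\\ m^N/2,&m\geq2.\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fock}.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
Let $\varepsilon\leq1/16$ and $J\geq20$, with $J$ as in \eqref{eq:J}. Over the instances of all sizes that satisfy Assumption A-\ref{ass:rho}, the worst-case number of steps needed for relative error $\varepsilon$ is
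\begin{enumerate}
\item $\Theta(mJ)$ for spectral algorithms if $m\geq2$, with absolute constants, whereas one step suffices if $m=1$;
\item $\Theta(J)$ for rational algorithms if $m\geq2$ is fixed, and $\Theta(\ln J)$ if $m=1$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Take $N=\lfloor J/2\rfloor$. Then $\rho^N/4\geq\sqrt{\varepsilon}/4\geq\varepsilon$, so Theorems~\ref{th:spectral} and \ref{th:rational} give the lower bounds. Lemma~\ref{lem:upper} gives the upper bounds.
\end{IEEEproof}

Thus, in either class, an iteration for $m\geq2$ with a bounded number of steps per iteration has at best a linear worst-case rate of convergence.

\subsection{Instances of Small Size}

The instances above have size exponential in $N$. Since the scalars may be tailored to the instance, one could hope for a faster method on matrices of moderate size. The following theorem excludes this when $m$ and $\rho$ are fixed.

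\begin{theorem}\label{th:small}
Let $m\geq2$, $\rho\in(0,1)$, and $N\geq1$. There is an
\[
n_0=\mathcal{O}\big(m^2N^4\ln(mN)\big),
\]
with an absolute implied constant, such that the following holds for every $n\geq n_0$. There is a real instance of size $n$ satisfying Assumption A-\ref{ass:rho} on which every spectral algorithm with at most $mN/20$ steps has relative error greater than
\[
\frac{1}{\sqrt{n_0}}\left(\frac{\rho}{\ee^4m^4}\right)^{N}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:small}.
\end{IEEEproof}

Choosing $N$ as large as $n$ and $\varepsilon$ permit gives the following consequence.

\begin{corollary}\label{cor:direct}
Fix $m\geq2$ and $\rho\in(0,1)$. For large $n$ and small $\varepsilon$, a spectral algorithm needs
\[
\Omega\Big(\min\big\{\ln(1/\varepsilon),\,(n/\ln n)^{1/4}\big\}\Big)
\]
steps to achieve relative error $\varepsilon$ on some instance of size $n$ that satisfies Assumption A-\ref{ass:rho}. An exact solution needs $\Omega((n/\ln n)^{1/4})$ steps.
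\end{corollary}

In particular, no bounded number of products, matrix functions, and Bartels--Stewart solves can solve all three-term equations, even the well-conditioned ones.

\subsection{Algorithms With Preprocessing}

An algorithm might first transform the coefficients by entrywise operations, for example into a canonical form. To cover this, consider a fixed sequence of $k$ products that starts from $\bC$ alone. Each product takes a linear combination of $\bC$ and the earlier results. It multiplies this combination either from the left by a matrix $\bP_t(\bA_1,\ldots,\bA_m)$ or from the right by a matrix $\bQ_t(\bB_1,\ldots,\bB_m)$. The output is again a linear combination. All scalars are fixed, but the maps $\bP_t$ and $\bQ_t$ are arbitrary and cost nothing. We call this a \emph{preprocessed algorithm}. The squared Smith iteration is an example.

\begin{theorem}\label{th:pre}
Let $m\geq2$ and $n>N\geq1$. Suppose that a preprocessed algorithm has relative error at most
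\[
\varepsilon<\sqrt{(1-\rho^2)/2}\,\big(\rho/\sqrt{m}\big)^N
\]
on all instances of size $n$ that satisfy Assumption A-\ref{ass:rho}. Then $k>2N\log_2m-2$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:pre}.
\end{IEEEproof}

\section{Application to Lyapunov and Riccati Equations}\label{sec:lyap}

In stochastic control, \eqref{eq:main} appears with real $\bA_i$, with $\bB_i=\bA_i\T$, and with real symmetric $\bC$. Solvers in this setting often use both transposition and two-term solves.

We call a spectral algorithm \emph{fixed} if its steps, scalars, and functions are independent of the data, and each function is holomorphic at the point where it is evaluated when $\bA_i=\bC=\mathbf{0}$. We let such an algorithm transpose its work matrices for free. It has \emph{order $N$} on size $n$ if, for all real $\bA_i$ and all sufficiently small real symmetric $\bC$, its error on the data $(s\bA_i,s\bA_i\T,\bC)$ is $\mathcal{O}(s^{2N+1})$ as $s\to0$. The truncated series $\bX_{N+1}$ has order $N$ and costs $2mN$ products.

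\begin{theorem}\label{th:order}
Let $m\geq2$, $N\geq1$, and $n\geq4N+4$. A fixed spectral algorithm with free transposition that has order $N$ on size $n$ uses more than $mN/40$ steps.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:order}.
\end{IEEEproof}

A doubling algorithm would reach order $2^t-1$ with $\mathcal{O}(t)$ steps on every size, which Theorem~\ref{th:order} forbids. The theorem also shows that a fixed algorithm that is exact on size $n$ has $\Omega(mn)$ steps.

\begin{remark}[Stochastic Riccati Equations]
When the control matrices and cross terms vanish, the stochastic discrete-time Riccati equation of \cite{GuoLiang} is a generalized Lyapunov equation. Theorems~\ref{th:rational} and \ref{th:order} therefore apply to every Riccati solver of the respective class that covers this case. In particular, the doubling iterates of \cite{GuoLiang} cannot be computed, for all $n$, by a fixed algorithm with $o(2^t)$ steps on matrices of the original size. This is consistent with the quadratic convergence of Newton's method, because each Newton step solves a multiterm equation.
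\end{remark}

\begin{remark}[Continuous Time]
Let $\bP=(\bI+\bA_1)^{-1}$ and $\bQ=(\bI+\bB_1)^{-1}$, which exist on all our hard instances. The Cayley transform turns \eqref{eq:main} into
\begin{multline*}
(\bI-2\bP)\bX+\bX(\bI-2\bQ)\\
+2\sum_{i=2}^m\bP\bA_i\bX\bB_i\bQ=-2\bP\bC\bQ
\end{multline*}
with $2m+2$ products and inverses, and it preserves the Lyapunov form. Up to this additive cost, the bounds for spectral and rational algorithms hold for the continuous-time equations as well.
\end{remark}

\section{Numerical Illustration}

Table~\ref{tab:values} evaluates Lemma~\ref{lem:upper} and Theorems~\ref{th:spectral} and \ref{th:rational} at $\varepsilon=10^{-8}$. The entries are values of the proved bounds. At $\rho=0.999$, for example, 60 products solve every two-term instance to this accuracy, whereas some three-term instance needs more than 10\,000 products and inverses.

\begin{table}[h]
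\centering
\caption{Worst-case number of steps for $\varepsilon=10^{-8}$}
\label{tab:values}
\begin{tabular}{lrrr}
\hline
$\rho$ & 0.9 & 0.99 & 0.999\\
\hline
$m=1$, upper bound (products) & 32 & 44 & 60\\
$m=2$, lower bound (spectral) & 17 & 177 & 1772\\
$m=2$, lower bound (rational) & 101 & 1068 & 10741\\
$m=2$, upper bound (products) & 696 & 7328 & 73644\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

The fast solvers for two-term matrix equations have no analogue for three or more terms in the classes of algorithms considered here. Even with arbitrary matrix functions, exact two-term solves, and freely chosen scalars, the truncated Neumann series is optimal in the worst case up to an absolute constant. For a fixed number of terms and a fixed contraction factor, the obstruction appears on matrices whose size is polynomial in the number of correct digits.

These results leave room for methods that exploit special structure, such as commuting or low-rank coefficients. They also leave open whether an entrywise algorithm can solve the general equation in $\mathcal{O}(n^3)$ operations. By Corollary~\ref{cor:direct}, such an algorithm could not be a bounded composition of the classical matrix operations covered by \eqref{eq:biv}.

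\appendices

\section{Useful Lemmas}

\begin{lemma}[Eckart--Young \cite{Eckart}]\label{lem:EY}
If $\bY$ has singular values $\sigma_1\geq\sigma_2\geq\cdots$ and $\rank\bK\leq r$, then $\|\bY-\bK\|^2\geq\sum_{j>r}\sigma_j^2$. In particular, $\|\sigma\bI_q-\bK\|^2\geq(q-\rank\bK)\sigma^2$ for $\sigma>0$.
\end{lemma}

\begin{lemma}[Adapted from \cite{Warren}]\label{lem:warren}
Let $P_1,\ldots,P_s$ be real polynomials of degree at most $d\geq1$ in $\nu\leq s$ variables. As $\theta$ ranges over $\mathbb{R}^\nu$, the set $\{j:P_j(\theta)>0\}$ takes at most $(4\ee ds/\nu)^\nu$ values.
\end{lemma}
\begin{IEEEproof}
Warren's theorem gives this bound for the number of sign vectors without zeros. Pick one $\theta$ for each set, and apply the theorem to the polynomials $P_j-\delta$, where $\delta>0$ is smaller than all positive values $P_j(\theta)$ at the chosen points.
\end{IEEEproof}

The next lemma is a variant of Mahler's inequality \cite{Mahler} for real variables.

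\begin{lemma}[Small values of multilinear forms]\label{lem:anti}
Let $\bx=(x_{j,i})$, with $1\leq j\leq2N$ and $1\leq i\leq m$, have independent entries uniform on $[-1,1]$. For a complex $m^N\times m^N$ matrix $\bE$ with $\|\bE\|\geq1$, let
\begin{equation}\label{eq:form}
F_{\bE}(\bx)=\sum_{u,v}[\bE]_{u,v}\prod_{j=1}^N x_{j,u_j}\,x_{2N+1-j,v_j}.
\end{equation}
Then $|F_{\bE}(\bx)|>(\ee^4m^3)^{-N}$ with probability at least $1/2$.
\end{lemma}
\begin{IEEEproof}
If $x$ is uniform on $[-1,1]$ and $\mu,\mu'\in\C$, then
\[
\mathbb{E}\ln|\mu x+\mu'|\geq\ln|\mu|-1.
\]
Indeed, $|x+\omega|\geq|x+\operatorname{Re}\omega|$, and the mean of $\ln|\cdot|$ over an interval of length two is smallest, and equal to $-1$, when the interval is centered at zero.

Choose $(u,v)$ with $|[\bE]_{u,v}|\geq m^{-N}\|\bE\|$. Apply the inequality successively to the $2N$ variables of the corresponding monomial, each time passing to the coefficient of that variable. This gives
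\[
\mathbb{E}\ln|F_{\bE}|\geq\ln\|\bE\|-N\ln m-2N.
\]
By the Cauchy--Schwarz inequality, $|F_{\bE}|\leq m^N\|\bE\|$. Hence $\ln(m^N\|\bE\|/|F_{\bE}|)$ is nonnegative with mean at most $2N(1+\ln m)$. By Markov's inequality, it is less than $4N(1+\ln m)$ with probability at least $1/2$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

Let $\mathcal{A}$ be the algebra of polynomials in $a_1,\ldots,a_m$ modulo the words of length greater than $N$. For a series $g$, let $\bar g\in\mathcal{A}$ be obtained by setting $c$ and all $b_i$ to zero. For each word $v$ in the $b$-letters, define
\[
\lambda_v(g)=\sum_u\big([ucv]g\big)\,u\in\mathcal{A},
\]
where $u$ ranges over the words in the $a$-letters. Let $\Lambda(g)$ be the span of all $\lambda_v(g)$. The columns of $\bM_N(g)$ are the degree-$N$ parts of certain $\lambda_v(g)$, so
\begin{equation}\label{eq:rankdim}
\rank\bM_N(g)\leq\dim\Lambda(g).
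\end{equation}

In a product $gh$, the letter $c$ of the word $ucv$ comes either from $h$ or from $g$. Therefore
\[
\lambda_v(gh)=\bar g\,\lambda_v(h)+\sum_{v=v'v''}\big([v'']h\big)\lambda_{v'}(g),
\]
and thus
\begin{equation}\label{eq:leibniz}
\Lambda(gh)\subseteq\Lambda(g)+\bar g\,\Lambda(h).
\end{equation}

Let $\Lambda_t=\sum_{g\in\mathcal{S}_t}\Lambda(g)$. Then $\Lambda_0=\C\cdot1$ and $\Lambda_t=\Lambda_{t-1}+\Lambda(g_t)$. Repeated use of \eqref{eq:leibniz} gives
\begin{multline*}
\Lambda(y_t^rw_tz_t^s)\subseteq\sum_{r'<r}\bar y_t^{\,r'}\Lambda(y_t)+\bar y_t^{\,r}\Lambda(w_t)\\
+\sum_{s'<s}\bar y_t^{\,r}\,\bar w_t\,\bar z_t^{\,s'}\Lambda(z_t).
\end{multline*}
For each $v$, only finitely many terms of \eqref{eq:step} contribute to $\lambda_v(g_t)$. Writing $h_t$ for $\bar w_t$ minus its constant term, we conclude that
\[
\Lambda_t\subseteq\sum_{r,s\geq0}\ \sum_{q\in\{0,1\}}\bar y_t^{\,r}\,h_t^{\,q}\,\bar z_t^{\,s}\,\Lambda_{t-1}.
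\]
By induction, $\Lambda_k$ lies in the span of the ordered products
\[
\big(\bar y_k^{\,r_k}h_k^{\,q_k}\bar z_k^{\,s_k}\big)\cdots\big(\bar y_1^{\,r_1}h_1^{\,q_1}\bar z_1^{\,s_1}\big),\qquad q_t\in\{0,1\}.
\]
None of $\bar y_t,h_t,\bar z_t$ has a constant term. Such a product therefore vanishes in $\mathcal{A}$ unless the sum $\sigma$ of its exponents is at most $N$. For $0<\tau<1$, we have $\tau^{\sigma-N}\geq1$ whenever $\sigma\leq N$. Summing $\tau^{\sigma-N}$ over all exponents yields
\begin{equation}\label{eq:count}
\dim\Lambda_k\leq\tau^{-N}\left(\frac{1+\tau}{(1-\tau)^2}\right)^{k}.
\end{equation}

The function $\varphi(\tau)=\ln(1+\tau)-2\ln(1-\tau)$ is convex on $[0,1)$, with $\varphi(0)=0$ and $\varphi(3/4)=\ln28$. For $\tau=3/(2m)\leq3/4$, it follows that $\varphi(\tau)\leq(2/m)\ln28$. Since $k\leq mN/20$, the right-hand side of \eqref{eq:count} is at most
\[
\big(\tfrac23\cdot28^{1/10}\,m\big)^N\leq(0.931\,m)^N .
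\]
Together with \eqref{eq:rankdim} and $0.931^{10}<1/2$, this proves the lemma.

\section{Proofs of Theorems~\ref{th:spectral} and \ref{th:rational}}\label{app:fock}

Both proofs use the shift operators of a truncated Fock space. Choose $H\geq N$ with $\rho^{2(H-N+1)}\leq1/2$. Let $V$ have an orthonormal basis $\be_u$ indexed by the words over $\{1,\ldots,m\}$ of length at most $H$. Define $\bL_i\be_u=\be_{iu}$ if $|u|<H$, and $\bL_i\be_u=\mathbf{0}$ otherwise. Put $\beta^2=\rho/\sqrt m$.

The matrices $\bL_i\bY\bL_i\T$ have disjoint supports, so
\begin{equation}\label{eq:norm}
\Big\|\beta^2\sum_i\bL_i\bY\bL_i\T\Big\|^2\leq\beta^4m\|\bY\|^2=\rho^2\|\bY\|^2.
\end{equation}
The equation $\bY-\beta^2\sum_i\bL_i\bY\bL_i\T=\be_\emptyset\be_\emptyset\T$ has the solution
\[
\bX_\star=\sum_u\beta^{2|u|}\be_u\be_u\T .
\]
We call the submatrix indexed by the words of length $j$ the \emph{$j$th level} of a matrix. The $j$th level of $\bX_\star$ is $\beta^{2j}\bI_{m^j}$, and its squared norm is $\rho^{2j}$. By the choice of $H$,
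\begin{equation}\label{eq:tail}
\sum_{j=N}^H\rho^{2j}\geq\frac{\rho^{2N}}{2(1-\rho^2)}>\frac{\rho^{2N}}{2}\|\bX_\star\|^2 .
\end{equation}

\subsection{Spectral Algorithms}

On $V\oplus V$, let $\bA_i=\diag(\beta\bL_i,\mathbf{0})$, $\bB_i=\diag(\mathbf{0},\beta\bL_i\T)$, and
\[
\bC=\begin{bmatrix}\mathbf{0}&\be_\emptyset\be_\emptyset\T\\ \mathbf{0}&\mathbf{0}\end{bmatrix}.
\]
Assumption A-\ref{ass:rho} follows from \eqref{eq:norm}. The solution has $\bX_\star$ as its upper right block and is zero elsewhere. The instance is nilpotent, as one sees by ordering the first copy of $V$ by decreasing word length and the second by increasing word length.

By Lemma~\ref{lem:symbol}, the output is $\wX=g(\bA,\bB,\bC)$ for a $k$-step series $g$ with $k\leq mN/20$. Only words consisting of $a$-letters, then one $c$, then $b$-letters contribute to the upper right block. The word in \eqref{eq:M} contributes $\beta^{2N}\be_u\be_v\T$, and likewise for other lengths. Hence the $j$th level of that block is $\beta^{2j}\bM_j(g)$.

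For $N\leq j\leq H$, Lemma~\ref{lem:rank} gives $\rank\bM_j(g)\leq m^j/2$. Lemma~\ref{lem:EY} and \eqref{eq:tail} now give
\[
\|\wX-\bX\|^2\geq\frac12\sum_{j=N}^H\rho^{2j}>\frac{\rho^{2N}}{4}\|\bX\|^2,
\]
which proves Theorem~\ref{th:spectral}.

\subsection{Rational Algorithms}

On $V\oplus V$, let $\bA_i=\beta\diag(\bL_i,\bL_i)$ and $\bB_i=\bA_i\T$. Let all four blocks of $\bC$ equal $\frac12\be_\emptyset\be_\emptyset\T$. Assumption A-\ref{ass:rho} again follows from \eqref{eq:norm}. All four blocks of $\bX$ equal $\frac12\bX_\star$, so $\|\bX\|=\|\bX_\star\|$.

Let $\boldsymbol{\Pi}=\diag(\bI,\mathbf{0})$ and $\Delta(\bY)=\boldsymbol{\Pi}\bY-\bY\boldsymbol{\Pi}$. Let $S_t$ be the sum of the ranges of $\Delta(\bY)$ over all work matrices $\bY$ after $t$ steps, including conjugate transposes. Initially only $\bC$ contributes, and $\dim S_0=2$. We have
\begin{align*}
\Delta(\bY\bZ)&=\Delta(\bY)\bZ+\bY\Delta(\bZ),\\
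\Delta(\bY^{-1})&=-\bY^{-1}\Delta(\bY)\bY^{-1}.
\end{align*}
A product step adds $\bY\bZ$ and $\bZ\Hc\bY\Hc$, so $S_{t+1}\subseteq S_t+\bY S_t+\bZ\Hc S_t$. An inversion gives $S_{t+1}\subseteq S_t+\bY^{-1}S_t+(\bY\Hc)^{-1}S_t$. Hence $\dim S_k\leq2\cdot3^k$. The upper right block of the output is a submatrix of $\Delta(\wX)$, so its rank is at most $2\cdot3^k$.

If $m\geq2$, this rank is at most $m^j/2$ for all $j\geq N$, and we apply Lemma~\ref{lem:EY} to each of the levels $N,\ldots,H$. If $m=1$, the rank is at most $N$, and we apply Lemma~\ref{lem:EY} to the whole block, noting that $\bX_\star$ has singular values $1,\rho,\ldots,\rho^H$. In both cases,
\[
\|\wX-\bX\|^2\geq\frac18\sum_{j=N}^H\rho^{2j}>\frac{\rho^{2N}}{16}\|\bX\|^2,
\]
which proves Theorem~\ref{th:rational}.

\section{Proof of Theorem~\ref{th:small}}\label{app:small}

The instance is a direct sum of small blocks. We first show that a random block exposes the error of any given series, and then that polynomially many blocks suffice for all series at once. Throughout, $k=\lfloor mN/20\rfloor$.

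\subsection{A Single Block}

Let $\alpha^2=\rho/m$. For $\bx\in[-1,1]^{2N\times m}$, define matrices of size $2N+2$, indexed from $0$, by $\bC=\be_N\be_{N+1}\T$ and
\begin{equation}\label{eq:block}
\begin{split}
\bA_i&=\alpha\sum_{j=1}^Nx_{j,i}\,\be_{j-1}\be_j\T,\\
\bB_i&=\alpha\sum_{j=N+1}^{2N}x_{j,i}\,\be_j\be_{j+1}\T .
\end{split}
\end{equation}
This instance is nilpotent. A product of these matrices can have a nonzero entry in position $(0,2N+1)$ only if it consists of $N$ factors $\bA_i$, then $\bC$, then $N$ factors $\bB_i$. For every series $g$, we therefore have
\begin{equation}\label{eq:corner}
[g(\bA,\bB,\bC)-\bX]_{0,2N+1}=\alpha^{2N}F_{\bE}(\bx),
\end{equation}
where $\bE=\bM_N(g)-\bI$ and $F_{\bE}$ is given by \eqref{eq:form}.

We say that $\bx$ \emph{detects} $g$ if $|F_{\bE}(\bx)|>(\ee^4m^3)^{-N}$. If $g$ is a $k$-step series, then Lemmas~\ref{lem:rank} and \ref{lem:EY} give $\|\bE\|\geq1$. By Lemma~\ref{lem:anti}, a uniformly random $\bx$ detects $g$ with probability at least $1/2$.

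\subsection{Parametrization of the Series}

Let $g_t'$ be $g_t$ minus its constant term. Then $y_t$ and $z_t$ are linear combinations of the letters and $g_1',\ldots,g_{t-1}'$. The series $w_t$ is such a combination plus a constant, and the output $g$ is a combination of $1$, the letters, and $g_1',\ldots,g_k'$. Only the $f_{t,r,s}$ with $r+s\leq2N+1$ affect words of length at most $2N+1$. Thus $\bM_N(g)$ is determined by a vector $\theta$ of
\[
p=(3k+1)(2m+k+2)+k(2N+2)^2
\]
complex parameters, some of which may be unused. Every value of $\theta$ defines a $k$-step series.

We claim that, for $1\leq\ell\leq2N+1$, the coefficient of a word of length $\ell$ in $g_t'$ is a polynomial in $\theta$ of degree at most $3t\ell$. Suppose that this holds before step $t$. The corresponding coefficients of $y_t,w_t,z_t$ then have degree at most $1+3(t-1)\ell\leq(3t-2)\ell$. A term of \eqref{eq:step} multiplies such coefficients, for words of total length $\ell$, by $f_{t,r,s}$ and possibly by the constant term of $w_t$. Its degree is at most $(3t-2)\ell+2\leq3t\ell$, as claimed. The entries of $\bE$ thus have degree at most
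\[
D=3k(2N+1)+1 .
\]

For fixed $\bx$, detection is therefore the positivity of a real polynomial of degree at most $2D$ in the $2p$ real and imaginary parts of $\theta$. Given $2T\geq2p$ points $\bx$, Lemma~\ref{lem:warren} shows that the subset of points that detect $g$ takes at most
\begin{equation}\label{eq:patterns}
(8\ee DT/p)^{2p}
\end{equation}
values as $g$ ranges over the $k$-step series.

\subsection{Detecting All Series at Once}

Let $L=\lceil\log_2D\rceil$ and $T=p(8L+80)$. Draw $\bx^{(1)},\ldots,\bx^{(2T)}$ independently and uniformly. Let $\mathcal{E}$ be the event that some $k$-step series is detected by none of the first $T$ points. Let $\mathcal{E}'$ be the event that some $k$-step series is detected by none of the first $T$ points and by at least $T/2$ of the others. Both events are semialgebraic and hence measurable.

Suppose that the first $T$ points lie in $\mathcal{E}$, and fix an undetected series. Each remaining point detects it with probability at least $1/2$, so at least $T/2$ of them do with probability at least $1/2$. Hence $\Pr(\mathcal{E})\leq2\Pr(\mathcal{E}')$.

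Next, condition on all $2T$ points and swap each pair $(\bx^{(j)},\bx^{(T+j)})$ independently with probability $1/2$. This preserves their joint distribution. A given subset of at least $T/2$ points ends up entirely in the second half with probability at most $2^{-T/2}$. By \eqref{eq:patterns},
\[
\Pr(\mathcal{E})\leq2\,\big(8\ee D(8L+80)\big)^{2p}\,2^{-p(4L+40)} .
\]
Since $2\log_2(8\ee)<9$ and $2\log_2(8L+80)\leq2L+13$, the right-hand side is at most $2^{1-18p}<1$. We may therefore fix $T$ points such that every $k$-step series is detected by at least one of them.

\subsection{The Instance}

Take the direct sum of the blocks \eqref{eq:block} for these $T$ points. Its size is
\[
n_0=(2N+2)T=\mathcal{O}\big(m^2N^4\ln(mN)\big).
\]
For $n>n_0$, append a zero block.

The map $\Phi$ sends each matrix unit $\be_j\be_\ell\T$ to zero or to a multiple of $\be_{j-1}\be_{\ell+1}\T$. The factor has modulus at most $\alpha^2m=\rho$, so Assumption A-\ref{ass:rho} holds. The solution $\sum_j\Phi^j(\bC)$ has at most $T(N+1)$ nonzero entries, each of modulus at most one. Hence $\|\bX\|\leq\sqrt{n_0}$.

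By Lemma~\ref{lem:symbol}, the output of any spectral algorithm with at most $k$ steps is the value of a single $k$-step series $g$. Evaluation of $g$ acts separately on each block, and some block detects $g$. In that block, \eqref{eq:corner} gives an entry of $\wX-\bX$ with modulus greater than $(\rho/m)^N(\ee^4m^3)^{-N}$. This proves the theorem.

\section{Proof of Theorem~\ref{th:pre}}\label{app:pre}

Index the coordinates from $0$. For $u,v\in\{1,\ldots,m\}^N$, consider the instance with $\bC=\be_N\be_N\T$ and
\[
\bA_i=\sqrt\rho\sum_{j:u_j=i}\be_{j-1}\be_j\T,\qquad
\bB_i=\sqrt\rho\sum_{j:v_j=i}\be_j\be_{j-1}\T .
\]
The map $\Phi$ sends $\be_j\be_\ell\T$ to zero or to $\rho\,\be_{j-1}\be_{\ell-1}\T$, so Assumption A-\ref{ass:rho} holds. Moreover, $\|\bX\|\leq(1-\rho^2)^{-1/2}$, and $[\bX]_{0,0}$ equals $\rho^N$ if $u=v$ and zero otherwise.

Suppose that the algorithm has $k_{\rm L}$ left products. By induction, its output has the form $\sum_S\bP_S\bC\bR_S$. Here $S$ ranges over the subsets of the left products, the ordered product $\bP_S$ of their multipliers depends only on $u$, and $\bR_S$ depends only on $v$. Let $\bK$ be the matrix whose $(u,v)$ entry is the $(0,0)$ entry of the output, that is,
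\[
[\bK]_{u,v}=\sum_S[\bP_S]_{0,N}\,[\bR_S]_{N,0}.
\]
Then $\rank\bK\leq2^{k_{\rm L}}$. The assumed accuracy gives
\[
\|\bK-\rho^N\bI\|^2\leq\frac{m^{2N}\varepsilon^2}{1-\rho^2}<\frac{m^N}{2}\rho^{2N}.
\]
By Lemma~\ref{lem:EY}, $\rank\bK>m^N/2$, so $k_{\rm L}>N\log_2m-1$. The same argument applies to the right products, and the two bounds add up.

\section{Proof of Theorem~\ref{th:order}}\label{app:order}

Suppose that the algorithm has $k\leq mN/40$ steps. At zero data, all work matrices are multiples of $\bI$. Near zero, each step is therefore given by the Taylor expansion in the proof of Lemma~\ref{lem:symbol}, which now converges. Hence every work matrix is analytic in the entries of the data. Its homogeneous Taylor components are those of a formal series, evaluated at $a_i=\bA_i$, $b_i=\bA_i\T$, and $c=\bC$.

Transposition acts on these series by reversing all words and exchanging $a_i$ with $b_i$. It maps a step of the form \eqref{eq:step} to another such step. Performing each step together with its transpose keeps $\mathcal{S}_t$ closed under this operation. The output is thus described by a $2k$-step series $g$, and Lemma~\ref{lem:rank} gives
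\[
\bE=\bM_N(g)-\bI\neq\mathbf{0}.
\]

Subtract the Neumann series from $g$. Let $h$ be the part of the difference that has degree one in $c$ and total degree $2N$ in the other letters. Since the algorithm has order $N$,
\begin{equation}\label{eq:identity}
h(\bA,\bA\T,\bC)=\mathbf{0}
\end{equation}
for all real $\bA_i$ and real symmetric $\bC$ of size $n$. Padding with zeros shows that the same holds for size $4N+4$. As a polynomial identity in the entries, \eqref{eq:identity} extends to complex $\bA_i$ and complex symmetric $\bC$.

Now take any block $(\bA_i,\bB_i,\bC)$ of the form \eqref{eq:block}, and let
\[
\bU=\frac{1}{\sqrt2}\begin{bmatrix}\bI&\mathrm{i}\bI\\ \bI&-\mathrm{i}\bI\end{bmatrix},
\quad\text{so that}\quad
\bU\bU\T=\begin{bmatrix}\mathbf{0}&\bI\\ \bI&\mathbf{0}\end{bmatrix}.
\]
Define matrices of size $4N+4$ by
\begin{align*}
\widetilde{\bA}_i&=\bU^{-1}\diag(\bA_i,\bB_i\T)\bU,\\
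\widetilde{\bC}&=\bU^{-1}\diag(\bC,\bC\T)\bU .
\end{align*}
Conjugation by $\bU\bU\T$ exchanges the two diagonal blocks. Hence $\widetilde{\bC}$ is symmetric and
\[
\widetilde{\bA}_i\T=\bU^{-1}\diag(\bB_i,\bA_i\T)\bU .
\]
Apply \eqref{eq:identity} to $\widetilde{\bA}_i$ and $\widetilde{\bC}$, conjugate by $\bU$, and read off the upper left block. This gives $h(\bA,\bB,\bC)=\mathbf{0}$. By \eqref{eq:corner}, its $(0,2N+1)$ entry is $\alpha^{2N}F_{\bE}(\bx)$. Thus $F_{\bE}$ vanishes for every $\bx$, which contradicts $\bE\neq\mathbf{0}$.

\end{document}
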